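\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QC}{\mathsf{QC}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\title{Tight Bounds for Adversarial Low Degree Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the task of distinguishing degree $d$ functions $f:\Ff_q^n\to\Ff_q$ from functions that are $\delta$-far from degree $d$, when an adversary erases or corrupts $t$ values after every query. Minzer and Zheng gave the first tester for all $q$ and $d$. Kelman, Meir and Zheng then found the right dependence on $t$ for fixed $q$ and $d$, with bounds that are apart by a factor exponential in $d$.

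We give bounds that match up to absolute constants. Let $D(k)$ be the dimension of the degree $d$ Reed--Muller code in $k$ variables. If $\log_q t\gtrsim d^2\log (2d)$, the query complexity is $\Theta(1/\delta+(\log_q t)^d/d!)$. If $\log_q t\gtrsim d$ and $\delta$ is not too small, it is $\Theta(D(k))$ for the least $k$ with $q^k\geq tD(k)$. Up to a constant factor in $t$, the same is true whenever $\log t\gtrsim d$ or $q\gtrsim d$. These bounds hold up to the largest rate at which testing is possible, which we show is $\Theta(q^n/\max\{D(n),\delta^{-2}\})$. Over $\Ff_2$, a single erasure per query already raises the cost of testing from $O(2^d)$ to $\Omega(4^d/\sqrt d)$. Finally, we show that the formula $1/\delta+D(k)$ does not extend to all parameters.

Our tester hits many manipulated points, and relies on the fact that few of them come early. Our adversary plays a time-bounded version of the Maker--Breaker circuit game on a matroid.
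\end{abstract}

\section{Introduction}
This paper is about the cost of testing polynomials when the input deteriorates as it is read. The setting is the $t$-online-erasure model of Kalemaj, Raskhodnikova and Varma~\cite{KRV}. An algorithm queries a function $f:\Ff_q^n\to\Ff_q$. After each query, an adversary who knows $f$ and the queries so far may erase $t$ entries of $f$, and later queries to these entries return $\perp$. A \emph{tester} has to accept with probability at least $2/3$ if $\deg(f)\leq d$, and to reject with probability at least $2/3$ if $f$ is $\delta$-far from degree $d$, whatever the adversary does.

The model has stronger variants. A \emph{corruption} adversary overwrites entries instead of erasing them. A \emph{budget-managing} adversary~\cite{BKMR} may save its moves, subject to having changed at most $it$ entries after $i$ queries; the original adversary is called \emph{fixed-rate}. A tester for corruptions also handles erasures, since it can read $\perp$ as $0$. Thus fixed-rate erasures are the easiest of the four cases.

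Without an adversary, low degree testing goes back to~\cite{BLR,AKKLR,KR}, and over $\Ff_2$ it takes $\Theta(2^d+1/\delta)$ queries~\cite{BKSSZ}. The classical tests query rigid patterns of points, which an online adversary can easily break. Minzer and Zheng~\cite{MZ} overcame this by querying random points in a random subspace, and obtained testers with $O(\log^{3d+3}(t/\delta)/\delta)$ queries over prime fields and $q^{O(1)}\log^{3d+3q}(t/\delta)/\delta$ queries in general. The best bounds to date are due to Kelman, Meir and Zheng~\cite{KMZ}. For constant $\delta$ and $t\leq O(q^{n-\Theta(d)})$, they show that $(O_q(\log t/d))^d$ queries suffice, and extending~\cite{BKMR} they show that $(\log_q t/d)^d$ queries are necessary. This settles the dependence on $t$ when $q$ and $d$ are fixed. It leaves a gap that is exponential in $d$ and depends on $q$, and the lower bound says nothing when $t\leq q^d$.

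Both sides contribute to the gap. The sample size of the tester comes from a union bound over all polynomials on the subspace, which costs the inverse of the minimum distance of the code. Moreover, the subspace is made so large that the tester is unlikely to meet any erasure. The adversary, for its part, erases every value that is determined by the answers so far, and the analysis requires all of these erasures to fit into one turn.

\paragraph{Our approach.}
We keep track of time on both sides. Our tester works in a subspace so small that a constant fraction of it may be erased by the end of the run. This is enough to hide the difference between $f$ and a nearby polynomial. However, nearby polynomials are few, so the tester can rule them out early, before the adversary has had time to act. Our adversary spreads its work over all turns by erasing points before their values become determined.

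\subsection{Our Results}
Throughout, $d,t\geq1$ are integers and $q^{-n}\leq\delta\leq1/20$. We assume that some function is $\delta$-far from degree $d$, as otherwise there is nothing to test. Implicit constants are absolute unless we say otherwise. Let $D(k)$ be the dimension of the space of degree at most $d$ functions on $\Ff_q^k$, so that $D(k)=\binom{k}{\leq d}$ for $q=2$ and $D(k)=\binom{k+d}{d}$ for $q>d$. Define
\[
\rho(k)=\frac{q^k}{D(k)},\qquad \kappa(t)=\min\{k\geq1 \mid \rho(k)\geq t\}.
\]
It takes $D(k)$ queries to learn a polynomial on a $k$-dimensional subspace, and $\kappa(t)$ is the first dimension in which the adversary cannot erase the whole subspace in less time. Call $k\geq1$ \emph{admissible} if
\[
q\geq C_0d\qquad\text{or}\qquad k\geq C_0\Big(1+\frac{d\log q}{q}\Big),
\]
where $C_0$ is a sufficiently large absolute constant.

\begin{theorem}[Upper Bound]\label{th: upper}
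There is an absolute constant $C_1\geq 1$ for which the following holds. Suppose that $k\leq n$ is admissible and
\begin{equation}\label{eq: main condition}
q^k\geq C_1t\cdot\max\{D(k),\delta^{-2}\}.
\end{equation}
Then there are nonadaptive testers for budget-managing erasures and for budget-managing corruptions that make $O(D(k)+1/\delta)$ queries and satisfy:
\begin{itemize}
\item \textbf{Completeness:} A function of degree at most $d$ is accepted with probability $1$ under erasures, and with probability at least $2/3$ under corruptions.
\item \textbf{Soundness:} A function that is $\delta$-far from degree $d$ is rejected with probability at least $2/3$.
\end{itemize}
\end{theorem}

\begin{theorem}[Lower Bound]\label{th: lower}
Every tester for fixed-rate erasures, even an adaptive one with two-sided error, makes $\Omega(D(\kappa(t/8))+1/\delta)$ queries. If $q=2$, it makes more than $\frac12\binom{2d}{d}$ queries. If $t+1\geq\rho(n)$ or $t\geq20\delta^2q^n$, then no tester exists.
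\end{theorem}

The two parts of Theorem~\ref{th: lower} that involve $\delta$ are known~\cite{Fis,AKM}. The bound for $q=2$ holds already for $t=1$, so for constant $\delta$ one erasure per query takes the complexity from $O(2^d)$ to $\Omega(4^d/\sqrt d)$. To combine the theorems, let $\QC$ be the optimal query complexity against any one of the four types of adversary, and put $t^\star=q^n/\max\{D(n),\delta^{-2}\}$.

\begin{theorem}[Matching Bounds]\label{th: tight}
There is an absolute constant $C$ for which the following holds.
\begin{enumerate}
\item If $n$ is admissible, then testing is possible for $t\leq t^\star/C_1$ and impossible for $t\geq20t^\star$.
\item If $q^{Cd^2\log(2d)}\leq t\leq t^\star/C_1$, then for every $\delta$,
\[
\QC=\Theta\Big(\frac1\delta+\frac{(\log_qt)^d}{d!}\Big).
\]
\item Fix a constant $B\geq1$, and suppose that $t\leq t^\star/C_1$ and $\delta^{-2}\leq B\cdot D(\kappa(t))$. If $q\geq Cd$ or $t\geq2^{Cd}$, then
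\[
\Omega\big(D(\kappa(t/8))\big)\leq\QC\leq O_B\big(D(\kappa(C_1Bt))\big).
\]
If $t\geq q^{Cd}$, then $\QC=\Theta_B(D(\kappa(t)))$.
\end{enumerate}
\end{theorem}

The third item covers every constant $\delta$. For example, if $q\geq Cd$ then the complexity is $\Theta(d)$ for $t\ll q/d$, it is $\Theta(d^2)$ for $q/d\ll t\ll q^2/d^2$, and so on. In all cases covered by the theorem, corruptions and budget management cost no more than fixed-rate erasures, up to constant factors.

It is natural to guess that, up to constant factors in $t$ and in the number of queries, the answer is always $1/\delta+D(\kappa(t))$ once $n$ is large. We show that this is false.

\begin{theorem}[Small Distances]\label{th: small delta}
Let $d$ be sufficiently large, $q\geq d^2$, $\delta=1/d$ and $t=\lfloor q/d^{3/2}\rfloor$. Then for every $n$, every tester for fixed-rate erasures makes $\Omega(d^{4/3})$ queries.
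\end{theorem}

Here $1/\delta+D(\kappa(C't))=2d+1$ for any constant $C'$ and large $d$. Thus the restriction on $\delta$ in the third item of Theorem~\ref{th: tight} cannot simply be dropped. We do not determine the complexity in every regime, and Section~\ref{sec: further} describes what is left.

\subsection{Proof Overview}
The tester queries $O(D(k)+1/\delta)$ random points in a random $k$-dimensional affine subspace. We first show that $f$ is likely to remain far from degree $d$ on the subspace. Now consider a polynomial at distance $\eta$ from $f$ there. The adversary needs about $\eta q^k/t$ turns to hide the disagreements, and in this time the tester samples about $\eta^2q^k/t$ of them. Since $q^k/t$ is a large multiple of $D(k)$, a union bound succeeds as long as at most $\exp(\eta^2D(k))$ polynomials are within distance $\eta$ of $f$. We prove this list size bound over all fields. Polynomials at constant distance are handled through VC dimension, which avoids a factor of $\log q$.

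For the lower bound, the adversary ensures that the values seen by the tester satisfy no linear constraint of the code. In other words, it prevents the tester from claiming a circuit of a matroid. Sets of rank up to $D(\kappa(t/8))/2$ have at most $t/2$ points per unit of rank, and the adversary maintains a version of this sparsity. A query may destroy sparsity on many sets at once, but submodularity shows that $t$ erasures repair all of them. For Theorem~\ref{th: small delta} we run this strategy for a lower degree and at a rate much larger than $t$, which is affordable because only the errors in $f$ have to be erased.

\subsection{Related Work}
Sampling inside a random subspace is the idea of~\cite{MZ}. Checking the samples for consistency with a polynomial is the test of~\cite{KMZ}, who show that its rejection probability has the optimal dependence on $\delta$, and who also treat lifted codes. Our erasure tester is their test with a smaller subspace and fewer samples. Section~\ref{sec: restriction} follows the induction of~\cite{BKSSZ} and the hyperplane agreement lemma of~\cite{KMZ}; we include proofs because we need subspaces of dimension $O(1+d/q)$. List size and weight bounds of the type in Section~\ref{sec: list} were proved over $\Ff_2$ in~\cite{KLP,ASW,SS}, and weight bounds over odd prime fields in~\cite{BGY}. We use the scale-by-scale strategy of Kaufman, Lovett and Porat~\cite{KLP}, with cosets of a random subspace in place of derivatives.

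For linearity over $\Ff_2$, the query complexity $\Theta(\log t+1/\delta)$ is known from~\cite{KRV,BKMR}. Arora, Kelman and Meir~\cite{AKM} achieve it for $t\leq c\min\{\delta^2,n^{-2}\}2^n$. For affine functions, Theorem~\ref{th: tight} replaces $n^{-2}$ by $n^{-1}$ and shows that this is optimal. The connection between online testing and Maker--Breaker games was pointed out in~\cite{BKMR}. Bednarska and Pikhurko~\cite{BP} solved the biased circuit game on a matroid with no limit on time, which is the case $R=\infty$ of Lemma~\ref{lm: breaker}. We need a version for matroids in which only the sets of low rank are sparse.

\section{Preliminaries}
\subsection{Notations}
Let $p$ be the characteristic of $\Ff_q$. Logarithms are in base $2$, and a \emph{$k$-flat} is a $k$-dimensional affine subspace. Let $\RM[k,q,d]$ be the space of functions on $\Ff_q^k$ of degree at most $d$. It has a basis of monomials $x^e$, with $e$ ranging over
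\[
\mathcal E_k=\{e\in\{0,\ldots,q-1\}^k \mid e_1+\cdots+e_k\leq d\}.
\]
Thus $D(k)=|\mathcal E_k|$ and $D(0)=1$. As $D(k+1)\leq qD(k)$, the function $\rho$ is nondecreasing. We write $\delta(f,g)$ for the fraction of points on which $f$ and $g$ differ, and $\delta_d(f)$ for the distance from $f$ to the nearest function of degree at most $d$. We say $f$ is $\delta$-far from degree $d$ if $\delta_d(f)\geq\delta$. The same notation applies to functions on a flat.

For $r=a(q-1)+b$ with $0\leq b<q-1$, let $\mu_r=(1-b/q)q^{-a}$. A nonzero function of degree at most $r$ is nonzero on at least a $\mu_r$ fraction of its domain, and this is attained if there are more than $a$ variables. We have $\mu_r\geq\max\{1-r/q,\ q^{-r/(q-1)}\}$. Set
\[
\mu=\mu_d,\qquad s=\Big\lfloor\frac{d+1}{q-q/p}\Big\rfloor+1 .
\]
Then $\mu\geq q^{-s}$ and $s\leq2+2d/q$. In particular, if $k$ is admissible then either $q\geq C_0d$ and $\mu\geq1/2$, or else $k\geq20s$.

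We will apply Chebyshev's inequality through the following standard fact.

\begin{fact}\label{fact: sampling}
\begin{enumerate}
\item If $Y\subseteq\Ff_q^m$ has density $\beta$, then the density of $Y$ in a uniformly random $k$-flat has mean $\beta$ and variance at most $\beta q^{-k}$.
\item Let $\mathcal K$ be a family of pairwise non-parallel hyperplanes in $\Ff_q^m$, and let $T:\Ff_q^j\to\Ff_q^m$ be a uniformly random affine map, $j\geq0$. The events $\mathrm{Im}(T)\subseteq H$, for $H\in\mathcal K$, are pairwise independent and have probability $q^{-j-1}$. Hence, except with probability $4q^{j+1}/|\mathcal K|$, at least $|\mathcal K|q^{-j-1}/2$ of them occur.
\end{enumerate}
\end{fact}

\subsection{The Exponents of a Random Monomial}
\begin{lemma}\label{lm: exponents}
Let $k\geq1$ and $d\geq0$, let $e$ be uniform in $\mathcal E_k$, and put $\pi_a=\Pr[e_1=a]$. Then $\E[e_1]\leq d/k$ and $\pi_0=D(k-1)/D(k)\geq1-d/k$. Moreover, for all integers $a,b\geq0$,
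\[
\pi_a\geq\pi_0\Pr[e_1\geq a]\qquad\text{and}\qquad\Pr[e_1\geq a+b]\leq\Pr[e_1\geq a]\Pr[e_1\geq b].
\]
\end{lemma}
\begin{proof}
The first two statements follow from symmetry and Markov's inequality. For the rest, recall that convolution preserves log-concavity of nonnegative sequences without internal zeros. As a function of $i$, the number of vectors in $\{0,\ldots,q-1\}^{k-1}$ with sum at most $i$ is the convolution of $1_{[0,\infty)}$ with $k-1$ copies of $1_{[0,q-1]}$. For $0\leq a<q$, $\pi_a$ is proportional to its value at $d-a$, so $\pi$ is log-concave. Hence $\pi_0\pi_{a+b}\leq\pi_a\pi_b$, and summing over $b$ gives the first inequality. The sequence $\Pr[e_1\geq a]$ is the convolution of $\pi$ with $1_{(-\infty,0]}$. It is therefore log-concave, and it equals $1$ at $a=0$, which gives the second inequality.
\end{proof}

\subsection{Local Tests and Ranks}
We use two classical soundness results. The first is~\cite[Lemma 2.9]{KS} applied to the local characterization of $\RM[m,q,d]$ from~\cite{KR,RZS}; see~\cite[Sections 2.4 and 4.1]{MZ} for this formulation.

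\begin{theorem}[\cite{KS,RZS}]\label{th: KS}
Let $m\geq s$ and $f:\Ff_q^m\to\Ff_q$. For a uniformly random affine map $T:\Ff_q^s\to\Ff_q^m$, we have $\Pr[\deg(f\circ T)>d]\geq\delta_d(f)/(4q^{2s})$.
\end{theorem}

\begin{theorem}[\cite{FS}]\label{th: FS}
There are absolute constants $C',c'>0$ such that if $q\geq C'd$, then every $f:\Ff_q^m\to\Ff_q$ satisfies $\E_\ell[\delta_d(f|_\ell)]\geq c'\delta_d(f)$, where $\ell$ is a uniformly random line.
\end{theorem}

For $X\subseteq\Ff_q^n$, let $\rk_d(X)$ be the dimension of the space $\RM[n,q,d]|_X$ of restrictions to $X$. This is the rank function of a matroid, and in particular it is submodular. We call $X$ \emph{independent} if $\rk_d(X)=|X|$. In that case the values of a random polynomial on $X$ are independent and uniform. The following bound goes back to the generalized Hamming weights of Reed--Muller codes~\cite{Wei,HP}, and appears in this form in~\cite{GGHNY}.

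\begin{theorem}[\cite{GGHNY}]\label{th: rank}
Let $\psi(N)$ be the number of integers in $[0,N)$ whose base $q$ digits sum to at most $d$. Then $\rk_d(X)\geq\psi(|X|)$ for every $X\subseteq\Ff_q^n$.
\end{theorem}

In particular, every set of at most $D(1)=\min\{d+1,q\}$ points is independent.

\section{The Upper Bound: Proof of Theorem~\ref{th: upper}}
In this section $k\leq n$ is admissible and $D=D(k)$.

\subsection{Restricting to a Random Flat}\label{sec: restriction}
We start with a variant of the hyperplane agreement lemma of~\cite{KMZ}.

\begin{lemma}\label{lm: hyperplanes}
Let $m>s$ and let $f:\Ff_q^m\to\Ff_q$ satisfy $\delta_d(f)>\mu/3$. Then fewer than $q^{16s}$ hyperplanes $H$ have $\delta_d(f|_H)\leq\mu/100$.
\end{lemma}
\begin{proof}
Suppose not, and keep $q^{16s-1}$ such hyperplanes that are pairwise non-parallel. For each of them, let $g_H$ be a polynomial of degree at most $d$ nearest to $f|_H$, and let $Y_H\subseteq H$ be the set where they differ. Draw an arc from $H$ to $H'$ if $Y_H$ has density at least $\mu/2$ in $H\cap H'$.

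By Fact~\ref{fact: sampling}, $Y_H$ has density at least $\mu/2$ in at most a $1/(20\mu q^{m-2})$ fraction of the $(m-2)$-flats in $H$. There are at most $2q^{m-1}$ such flats, and each lies in $q$ other hyperplanes. So all out-degrees are at most $q^2/(10\mu)\leq q^{s+2}/10$. By Tur\'an's theorem there is a family $\mathcal K$ of at least $q^{15s-3}\geq q^{12s}$ hyperplanes that spans no arc. For $H,H'\in\mathcal K$, the polynomials $g_H$ and $g_{H'}$ differ on less than a $\mu$ fraction of $H\cap H'$, so they agree on all of it. Hence there is a function $G:\Ff_q^m\to\Ff_q$ with $G|_H=g_H$ for every $H\in\mathcal K$.

Let $N(x)$ be the number of hyperplanes of $\mathcal K$ through $x$. We have $\E_x[N(x)1_{f(x)\neq G(x)}]\leq|\mathcal K|\mu/(100q)$, so Fact~\ref{fact: sampling} with $j=0$ gives $\delta(f,G)\leq4q/|\mathcal K|+\mu/50$. Next, $\deg(G\circ T)\leq d$ whenever the image of $T$ lies in a hyperplane of $\mathcal K$. So Fact~\ref{fact: sampling} with $j=s$ and Theorem~\ref{th: KS} give $\delta_d(G)\leq16q^{3s+1}/|\mathcal K|$. Altogether $\delta_d(f)\leq20q^{1-9s}+\mu/50<\mu/3$, a contradiction.
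\end{proof}

\begin{lemma}\label{lm: restriction}
There is an absolute constant $c\in(0,1)$ for which the following holds. If $f:\Ff_q^n\to\Ff_q$ is $\delta$-far from degree $d$ and $\delta q^k\geq8$, then with probability at least $c$ a uniformly random $k$-flat $A$ satisfies $\delta_d(f|_A)\geq c\min\{\delta,\mu\}$.
\end{lemma}
\begin{proof}
Let $\beta=\delta_d(f)$, and suppose first that $\beta\leq\mu/3$. Let $g$ be a nearest polynomial. By Fact~\ref{fact: sampling}, $\delta(f|_A,g|_A)\in[\beta/2,3\beta/2]$ except with probability $4/(\beta q^k)$. In that case every other polynomial on $A$ is at distance at least $\mu-3\beta/2\geq\beta/2$ from $f|_A$. Thus
\begin{equation}\label{eq: close case}
\Pr[\delta_d(f|_A)<\beta/2]\leq\frac{4}{\beta q^k},
\end{equation}
which suffices. From now on assume that $\beta>\mu/3$.

If $q\geq C_0d$ then $\beta>1/6$. Every flat $A$ satisfies $\delta_d(f|_A)\geq\E_{\ell\subseteq A}[\delta_d(f|_\ell)]$, so Theorem~\ref{th: FS} gives $\E[\delta_d(f|_A)]\geq c'/6$. Hence $\delta_d(f|_A)\geq c'/12$ with probability at least $c'/12$.

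Otherwise $k\geq20s$. Generate $A$ by a chain $\Ff_q^n=A_n\supset\cdots\supset A_k=A$, where $A_{m-1}$ is a random hyperplane of $A_m$. Stop at the first member $A'$ of the chain with $\delta_d(f|_{A'})\leq\mu/3$. If we never stop, then $\delta_d(f|_A)>\mu/3$. An $m$-flat has at least $q^m$ hyperplanes, so by Lemma~\ref{lm: hyperplanes} the probability that we stop with $\delta_d(f|_{A'})\leq\mu/100$ is at most $\sum_{m>k}q^{16s-m}\leq1/16$. If we stop with a larger distance, then $A$ is a uniformly random $k$-flat in $A'$. By~\eqref{eq: close case} applied to $f|_{A'}$, we then have $\delta_d(f|_A)\geq\mu/200$ except with probability $400/(\mu q^k)\leq1/16$.
\end{proof}

\subsection{Counting Nearby Polynomials}\label{sec: list}
Let $L(\eta)$ be the maximum, over $F:\Ff_q^k\to\Ff_q$, of the number of $g\in\RM[k,q,d]$ with $\delta(F,g)\leq\eta$. Fix $\eta_0=2^{-12}$.

\begin{lemma}\label{lm: list}
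For $0<\eta\leq\eta_0$ we have $L(\eta)\leq\exp(\eta^2D)$. Moreover, $\mu^{-2}=O(D)$.
\end{lemma}

The proof uses the fact that few monomials have high degree in a given small set of variables.

\begin{claim}\label{cl: tail}
Suppose $k\geq C_0(1+d\log q/q)$ and $1\leq j\leq k/2$. For $e$ uniform in $\mathcal E_k$,
\[
\Pr[e_1+\cdots+e_j>j(q-1)/4]\leq q^{-4j}.
\]
\end{claim}
\begin{proof}
Fix $i\leq j$ and condition on $e_1,\ldots,e_{i-1}$. The remaining coordinates form a uniform exponent vector in at least $k/2$ variables, for some degree bound that is at most $d$. So Lemma~\ref{lm: exponents} applies to $e_i$, and its mean is at most $\nu=2q/(C_0\log q)$.

We check that $\Pr[e_i\geq q/8]\leq q^{-40}$ under this conditioning. If $q<400\log q$, then $q$ is bounded and $\Pr[e_i\geq1]\leq\nu\leq q^{-40}$ for $C_0$ large. Otherwise let $b=\lfloor q/(400\log q)\rfloor\geq q/(800\log q)$. Then $\Pr[e_i\geq b]\leq\nu/b\leq1/2$, and Lemma~\ref{lm: exponents} gives $\Pr[e_i\geq q/8]\leq2^{-\lfloor q/(8b)\rfloor}\leq q^{-40}$.

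A coordinate that is smaller than $q/8$ is at most $(q-1)/8$. Hence if the sum exceeds $j(q-1)/4$, then at least $j/8$ of its terms are at least $q/8$. By a union bound this has probability at most $2^jq^{-5j}\leq q^{-4j}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm: list}]
If $\eta<\mu/2$ then $L(\eta)=1$. It therefore suffices to prove that
\begin{equation}\label{eq: recursion}
L(\eta)\leq\exp(\eta^2D/2)\cdot L(\eta/2)\qquad\text{for }\mu/2\leq\eta\leq\eta_0,
\end{equation}
since the bound then follows by induction. In this range $\mu<1/2$, so $k$ satisfies the hypothesis of Claim~\ref{cl: tail}. Put $j=\lceil\log_q(1/\eta)\rceil\leq s+1\leq k/2$ and $r=\lfloor j(q-1)/4\rfloor$. Then $\mu_r\geq\sqrt\eta$. Indeed, $\mu_r\geq3/4$ if $j=1$, and $\mu_r\geq q^{-j/4}\geq q^{-(j-1)/2}\geq\sqrt\eta$ if $j\geq2$.

Fix $F$, let $\mathcal L$ be the list of polynomials within distance $\eta$ of $F$, and let $Y_g=\{x\mid F(x)\neq g(x)\}$. Choose a uniformly random $j$-dimensional linear subspace $Z$. Call a coset of $Z$ \emph{heavy} for $g$ if $Y_g$ has density at least $\sqrt\eta/2$ in it. Call $g$ \emph{good} if at most $\eta q^k/8$ points of $Y_g$ lie in heavy cosets. For $g\in\mathcal L$ and a fixed $x$, the expected density of $Y_g$ in $x+Z$ is at most $q^{-j}+\eta\leq2\eta$. So $x+Z$ is heavy with probability at most $4\sqrt\eta\leq1/16$, and by Markov's inequality $g$ is good with probability at least $1/2$. Fix $Z$ for which at least half of $\mathcal L$ is good.

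Let $W\subseteq\RM[k,q,d]$ consist of the polynomials that have degree at most $r$ on every coset of $Z$. Suppose that $g,g'\in\mathcal L$ are good and $g-g'\in W$. On a coset that is heavy for neither, they differ on less than a $\sqrt\eta\leq\mu_r$ fraction of the points, so they are equal. On any other coset, they differ on at most twice as many points as the larger of $Y_g,Y_{g'}$ has there, and the coset is heavy for the corresponding polynomial. Hence $\delta(g,g')\leq2(\eta/8+\eta/8)=\eta/2$. It follows that each coset of $W$ contains at most $L(\eta/2)$ good polynomials.

Change coordinates so that $Z$ is spanned by the first $j$ unit vectors. Then $W$ contains all monomials $x^e$ with $e\in\mathcal E_k$ and $e_1+\cdots+e_j\leq r$. Let $\Delta$ be the number of other monomials, so that $W$ has at most $q^\Delta$ cosets. Claim~\ref{cl: tail} gives $\Delta\leq q^{-4j}D$. Also $\Delta\geq1$, because $\mu_r\geq\sqrt\eta>\mu$ implies $r<d$, and $r<j(q-1)$. Therefore
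\[
|\mathcal L|\leq2q^\Delta L(\eta/2)\leq q^{2\Delta}L(\eta/2),\qquad\text{where}\qquad2\Delta\ln q\leq q^{-2j}D/2\leq\eta^2D/2.
\]
This proves~\eqref{eq: recursion}.

For the last statement we may assume $\mu\leq\eta_0$. Then $k\geq20s$, so some polynomial is at distance exactly $\mu$ from $0$. Thus $2\leq L(\mu)\leq\exp(\mu^2D)$.
\end{proof}

\subsection{A Tester for Erasures and Corruptions}
The next lemma involves no adversary. It says that every polynomial is contradicted many times by some prefix of a random sample. The threshold is quadratic in the length of the prefix, as the number of manipulated answers will be.

\begin{lemma}\label{lm: prefix}
Let $K$ be a sufficiently large absolute constant, and let $F:\Ff_q^k\to\Ff_q$ be $\eps$-far from degree $d$. Suppose $Q\geq K(D+1/\eps)$ and $M\geq K(Q+\eps^{-2})$, and choose $x_1,\ldots,x_Q\in\Ff_q^k$ independently and uniformly. Then with probability at least $1/2$, for every $g\in\RM[k,q,d]$ there is $m\leq Q$ with
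\begin{equation}\label{eq: prefix}
|\{i\leq m\mid F(x_i)\neq g(x_i)\}|>2m^2/M.
\end{equation}
\end{lemma}
\begin{proof}
We first treat all $g$ with $\delta(F,g)>\eta_0$. The family of sets $Y_g=\{x\mid F(x)\neq g(x)\}$ has VC dimension at most $D+1$. Indeed, if $X$ is shattered then for each $x\in X$ some $F-g$ is nonzero at $x$ and zero on the rest of $X$. These $|X|$ functions are linearly independent and lie in a space of dimension $D+1$. By the Vapnik--Chervonenkis theorem~\cite{VC}, as $Q\geq KD$, with probability at least $3/4$ the fraction of samples in each $Y_g$ is within $\eta_0/2$ of its density. Then~\eqref{eq: prefix} holds for these $g$ with $m=Q$, since $\eta_0Q/2\geq2Q^2/M$.

Every other $g$ has $\eta/2<\delta(F,g)\leq\eta$ for some $\eta\in\{\eta_0,\eta_0/2,\ldots\}$ with $\eta\geq\eps$. Fix $\eta$ and take $m=\min\{Q,\lfloor\eta M/8\rfloor\}$. Then $2m^2/M\leq\eta m/4$, while the left side of~\eqref{eq: prefix} has mean at least $\eta m/2$. By the Chernoff bound, \eqref{eq: prefix} fails for $g$ with probability at most $\exp(-\eta m/16)$. Furthermore,
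\[
\eta m\geq\min\{\eta Q,\ \eta^2M/16\}\geq\frac K{16}\Big(\eta^2D+\frac\eta\eps\Big).
\]
By Lemma~\ref{lm: list} there are at most $\exp(\eta^2D)$ polynomials at this scale. So for $K\geq2^{10}$, the probability that~\eqref{eq: prefix} fails for one of them is at most $\exp(-4\eta/\eps)$. The sum over all scales is less than $1/4$.
\end{proof}

With $c$ from Lemma~\ref{lm: restriction} and $K$ from Lemma~\ref{lm: prefix}, set
\[
\eps=c\min\{\delta,\mu\},\qquad J=\lceil6/c\rceil,\qquad Q=\lceil K(D+1/\eps)\rceil,\qquad M=K(Q+\eps^{-2}).
\]
Since $\mu^{-2}=O(D)$, we have $Q=O(D+1/\delta)$ and $M=O(D+\delta^{-2})$. The tester is Algorithm~\ref{alg: tester}. It interleaves its $J$ repetitions, so that the adversary cannot save up budget before one of them begins.

\begin{algorithm}[!ht]
\caption{A tester for online erasures or corruptions}\label{alg: tester}
\begin{algorithmic}[1]
\Procedure{OnlineTest}{$f,d,k,\delta$}
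\State Choose $k$-flats $A_1,\ldots,A_J$ independently and uniformly.
\For{$i=1\to Q$}
\State For $a=1,\ldots,J$, query a uniformly random $x_{a,i}\in A_a$, and call the answer $y_{a,i}$.
\EndFor
\State Say that $A_a$ \emph{passes} if some polynomial $g$ of degree at most $d$ on $A_a$ satisfies:
\Statex \hspace{3em} (erasures) $g(x_{a,i})=y_{a,i}$ whenever $y_{a,i}\neq{\perp}$;
\Statex \hspace{3em} (corruptions) $|\{i\leq m\mid g(x_{a,i})\neq y_{a,i}\}|\leq m^2/M$ for every $m\leq Q$.
\State \Return Accept if all $J$ flats pass, and Reject otherwise.
\EndProcedure
\end{algorithmic}
\end{algorithm}

Call the answer $y_{a,i}$ \emph{manipulated} if it differs from $f(x_{a,i})$.

\begin{lemma}\label{lm: few manipulated}
Assume~\eqref{eq: main condition} with $C_1$ sufficiently large. With probability at least $9/10$, for all $a\leq J$ and $m\leq Q$, at most $m^2/M$ of the answers $y_{a,1},\ldots,y_{a,m}$ are manipulated.
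\end{lemma}
\begin{proof}
When $x_{a,i}$ is chosen, at most $Jit$ entries have been changed. So conditioned on the past, $y_{a,i}$ is manipulated with probability at most $w_i=Jit/q^k$. If the conclusion fails for $a$, then for some integer $l\geq1$ at least $l$ of the answers $y_{a,i}$ with $i\leq\sqrt{lM}$ are manipulated. Let $\gamma=JtM/q^k$, so that $\sum_{i\leq\sqrt{lM}}w_i\leq l\gamma$. A union bound over sets of $l$ indices shows that this event has probability at most $(l\gamma)^l/l!\leq(3\gamma)^l$. By~\eqref{eq: main condition} we have $\gamma=O(1/C_1)$, so the sum over $l$ and $a$ is at most $1/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: upper}]
Algorithm~\ref{alg: tester} makes $JQ=O(D+1/\delta)$ nonadaptive queries. Suppose $\deg(f)\leq d$. Then $g=f|_{A_a}$ shows that $A_a$ passes: always in the case of erasures, and under the event of Lemma~\ref{lm: few manipulated} in the case of corruptions.

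Now suppose that $f$ is $\delta$-far from degree $d$. By Lemmas~\ref{lm: restriction} and~\ref{lm: prefix}, for each $a$ the conclusion of Lemma~\ref{lm: prefix} holds for $F=f|_{A_a}$ with probability at least $c/2$. These events depend only on $f$ and on the coins of the tester, and are independent. So one of them holds with probability at least $1-(1-c/2)^J\geq9/10$. If the event of Lemma~\ref{lm: few manipulated} holds as well, then for this $a$ and every $g$ there is an $m$ such that more than $m^2/M$ of the first $m$ answers from $A_a$ are unmanipulated and disagree with $g$. Then $A_a$ fails under either rule. Hence $f$ is rejected with probability at least $4/5$.
\end{proof}

\section{The Lower Bound: Proof of Theorem~\ref{th: lower}}
\subsection{Sets of Low Rank are Sparse}
\begin{lemma}\label{lm: sparse}
Let $k\geq1$ and $X\subseteq\Ff_q^n$.
\begin{enumerate}
\item If $\rk_d(X)\leq D(k)$, then $|X|\leq\rho(k)\rk_d(X)$.
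\item If $\rk_d(X)\leq D(k)/2$, then $|X|\leq4\rho(k-1)\rk_d(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\geq0$ and $N\leq q^j$, the digit vectors of the integers in $[0,N)$ form a down-closed subset of $\{0,\ldots,q-1\}^j$, and so does $\mathcal E_j$. By Harris's inequality~\cite{Har}, $\psi(N)\geq N/\rho(j)$; this is the argument of Nie and Wang~\cite{NW}. Next, $\psi(q^k+1)=D(k)+1$, so by Theorem~\ref{th: rank} we have $|X|\leq q^k$ in both items. This proves the first item, and also the second if $|X|\leq q^{k-1}$.

Otherwise let $u=\lfloor|X|/q^{k-1}\rfloor$, so that $1\leq u\leq q$. In the notation of Lemma~\ref{lm: exponents},
\[
\rk_d(X)\geq\psi(uq^{k-1})=D(k)\Pr[e_1<u].
\]
Hence $\Pr[e_1<u]\leq1/2$, and that lemma gives $\pi_a\geq\pi_0/2$ for all $a<u$. Therefore $\rk_d(X)\geq uD(k-1)/2\geq|X|/(4\rho(k-1))$.
\end{proof}

\subsection{A Strategy for the Adversary}
Consider the following game on a finite matroid with rank function $\rk$. At the start all elements are \emph{free}. In each round Maker claims a free element, and then Breaker deletes at most $t$ free elements. Claimed and deleted elements are no longer free.

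\begin{lemma}\label{lm: breaker}
Suppose that $|X|\leq\tau\rk(X)$ for every $X$ with $\rk(X)\leq R$, where $1\leq\tau<t+1$. Then Breaker can keep Maker's set independent for as long as its size is at most
\[
N=R\cdot\frac{t+1-\tau}{t-1+\tau}.
\]
If $|X|\leq(t+1)\rk(X)$ for all $X$ (the case $R=\infty$), then Breaker can keep it independent forever.
\end{lemma}
\begin{proof}
Let $S$ be Maker's set. Call a set $X$ of free elements \emph{small} if $\rk(X\cup S)\leq R$, and define
\[
\phi_S(X)=|X|-(t+1)\big(\rk(X\cup S)-|S|\big).
\]
This function is integer valued and supermodular. Breaker maintains the invariant that $S$ is independent and $\phi_S(X)\leq0$ for all small $X$. It holds at the start by assumption.

Suppose that Maker claims $x$, and that $S'=S\cup\{x\}$ has size at most $N$. Since $N\leq R$, the set $\{x\}$ was small, and $\phi_S(\{x\})\leq0$ shows that $S'$ is independent. If $X$ is small with respect to $S'$, then $X\cup\{x\}$ was small with respect to $S$, so
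\[
\phi_{S'}(X)=\phi_S(X\cup\{x\})+t\leq t.
\]
It is therefore enough to show that, whenever the maximum of $\phi_{S'}$ over small sets is positive, one deletion decreases it.

We first check that the union of two small sets with positive $\phi_{S'}$ is small. This is trivial if $R=\infty$. Otherwise let $X$ be such a set and put $u=\rk(X\cup S')-|S'|$. Then
\[
(t+1)u+|S'|<|X\cup S'|\leq\tau(u+|S'|),\qquad\text{so}\qquad u<|S'|\cdot\frac{\tau-1}{t+1-\tau}.
\]
By submodularity, the union of $S'$ with two such sets has rank at most $|S'|(t-1+\tau)/(t+1-\tau)\leq R$, as required.

Now let $X$ and $X'$ be small sets that attain the positive maximum. As $X\cup X'$ is small, supermodularity shows that $X\cap X'$ attains the maximum too. Hence so does the intersection of all maximizers, which is nonempty because $\phi_{S'}(\emptyset)=0$. Deleting one of its elements decreases the maximum.
\end{proof}

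\begin{proof}[Proof of Theorem~\ref{th: lower}]
Let $f_0$ be $\delta$-far from degree $d$ and let $g$ be uniform in $\RM[n,q,d]$. Then $g+f_0$ is $\delta$-far as well. The adversary plays Breaker in the matroid of $\rk_d$, regarding each query to a free point as a move of Maker. Other queries return $\perp$ or a value that is already known, and the adversary ignores them. While Maker's set is independent, each new value is uniform conditioned on the past, both on input $g$ and on input $g+f_0$. So the tester's view has the same distribution in the two cases, and a tester must make more queries than Breaker can survive.

Let $k=\kappa(t/8)$. If $k=1$, then any $D(1)$ points are independent and we are done. Otherwise $1\leq\rho(k-1)<t/8$. By the second item of Lemma~\ref{lm: sparse} we may take $R=D(k)/2$ and $\tau=t/2$, which gives $N\geq D(k)/6$.

If $q=2$, the adversary uses one erasure per turn. By the first item of Lemma~\ref{lm: sparse} we may take $R=D(2d)=\frac12(4^d+\binom{2d}d)$ and $\tau=4^d/R<2$. Then
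\[
N=R\Big(\frac2\tau-1\Big)=\frac{R}{4^d}\binom{2d}d\geq\frac12\binom{2d}d.
\]
If $t+1\geq\rho(n)$, then the first item with $k=n$ shows that Breaker survives forever.

For completeness we include the bounds involving $\delta$, following~\cite{Fis,AKM}. Let $w=\lceil\delta q^n\rceil\leq2\delta q^n$. Move $f_0$ towards a nearest polynomial one entry at a time, and then subtract that polynomial. This gives a $\delta$-far function with exactly $w$ nonzero entries. Let $f$ be a uniformly random translate of it. On input $f$ and on input $0$ alike, the adversary erases the support of $f$, $t$ points at a time. The two runs differ only if one of the first $\lceil w/t\rceil$ queries lies in this support, and until that happens all answers are $0$. So a tester with $Q$ queries must satisfy $\min\{Q,\lceil w/t\rceil\}\cdot w/q^n\geq1/3$. This implies $Q\geq1/(6\delta)$. It is impossible if $t\geq20\delta^2q^n$, since then $\lceil w/t\rceil w/q^n\leq1/5+2\delta<1/3$.
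\end{proof}

\section{Matching the Bounds: Proof of Theorem~\ref{th: tight}}
The first item follows from Theorem~\ref{th: upper} with $k=n$ and from Theorem~\ref{th: lower}. For the other two we make two observations.

First, $\kappa(t)$ is admissible if $q\geq Cd$ or $t\geq2^{Cd}$. Indeed, if $q<C_0d$ and $C$ is large, then
\[
C_0\Big(1+\frac{d\log q}q\Big)\leq C_0(C_0+1)\frac{d\log q}{q}\leq\frac{Cd}{\log q}\leq\log_qt\leq\kappa(t).
\]
The assumption $t\leq t^\star/C_1$ says that $n$ satisfies~\eqref{eq: main condition}, and in particular $n\geq\kappa(t)$. Consequently, if $k\geq\kappa(t)$ satisfies~\eqref{eq: main condition}, then Theorem~\ref{th: upper} applies in dimension $\min\{k,n\}$ and gives $\QC=O(D(k)+1/\delta)$. Second, Lemma~\ref{lm: exponents} gives
\begin{equation}\label{eq: growth}
D(k+1)\leq\tfrac43D(k)\qquad\text{for all }k\geq4d.
\end{equation}

\paragraph{The third item.}
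The lower bound is Theorem~\ref{th: lower}. The dimension $k=\kappa(C_1Bt)$ satisfies~\eqref{eq: main condition}, and $1/\delta=O_B(D(k))$, which gives the upper bound. If $t\geq q^{Cd}$ then $\kappa(t/8)\geq4d$. By~\eqref{eq: growth}, from this dimension on $\rho$ grows by a factor of at least $3/2$ in each step. Hence $\kappa(C_1Bt)\leq\kappa(t/8)+O_B(1)$, and by~\eqref{eq: growth} the two bounds agree up to a constant.

\paragraph{The second item.}
Let $\lambda=\log_qt\geq Cd^2\log(2d)$. Since $\binom kd\leq D(k)\leq\binom{k+d}d$, we have $D(k)=\Theta(k^d/d!)$ for $k\geq d^2$. As $\kappa(t/8)\geq\lambda-3$, the lower bound follows from Theorem~\ref{th: lower}.

For the upper bound let $k_1=\lceil\lambda(1+1/d)\rceil$, so that $D(k_1)=O(\lambda^d/d!)$. For $C$ large,
\[
q^{k_1}/t\geq2^{\lambda/d}\geq C_1(4\lambda)^{2d}\geq C_1D(k_1)^2.
\]
By~\eqref{eq: growth} and $(4/3)^2<2$, the inequality $q^k\geq C_1tD(k)^2$ then holds for all $k\geq k_1$. Let $k$ be the least integer with $k\geq k_1$ and $q^k\geq C_1t\delta^{-2}$. It satisfies~\eqref{eq: main condition} and is at least $\kappa(t)$. If $k=k_1$ we are done. Otherwise $C_1tD(k-1)^2\leq q^{k-1}<C_1t\delta^{-2}$, so $D(k)\leq\frac43D(k-1)=O(1/\delta)$. \qed

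\section{Small Distances: Proof of Theorem~\ref{th: small delta}}
For subspaces $U,U'\subseteq\Ff_q^X$, let $UU'$ be the span of all coordinatewise products, and let $\St(U)=\{z\in\Ff_q^X\mid zU\subseteq U\}$. The latter is a subalgebra containing $1$, so it is spanned by the indicators of the parts of a partition of $X$. We use the analogue of Kneser's theorem due to Mirandola and Z\'emor.

\begin{theorem}[{\cite[Theorem 3.3]{MiZe}}]\label{th: kneser}
If $U,U'\neq0$, then $\dim UU'\geq\dim U+\dim U'-\dim\St(UU')$.
\end{theorem}

Call $x\in X$ a \emph{coloop} of $X$ if its indicator lies in $\RM[n,q,d]|_X$. Removing the coloops from a set leaves the union of its circuits, which has no coloops.

\begin{lemma}\label{lm: cyclic}
If $1\leq j\leq d<q$ and $X$ has no coloops, then $\rk_j(X)\leq3j|X|/d$.
\end{lemma}
\begin{proof}
We may assume that $X$ is nonempty. Let $U_i=\RM[n,q,i]|_X$. Then $U_aU_b=U_{a+b}$, and so $\St(U_i)\subseteq\St(U_d)$ for $i\leq d$. Let $P$ be a part of the partition given by $\St(U_d)$, and let $x\in P$. If $|P|\leq d+1$ then $P$ is independent, so some $g\in U_d$ agrees with $1_x$ on $P$. But then $1_x=1_P\cdot g\in U_d$, and $x$ is a coloop. Thus all parts have more than $d$ points, and $\dim\St(U_d)\leq|X|/d$. Put $u=\lfloor d/j\rfloor\geq d/(2j)$. Applying Theorem~\ref{th: kneser} $u-1$ times gives
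\[
|X|\geq\dim U_{uj}\geq u\dim U_j-(u-1)|X|/d .
\]
Hence $\dim U_j\leq|X|/u+|X|/d\leq3j|X|/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: small delta}]
Let $j=\lfloor d^{2/3}\rfloor$, and suppose that a tester makes at most $Q=j^2/48$ queries. Below, $o(1)$ refers to $d\to\infty$. Let $Y\subseteq\Ff_q^n$ contain each point independently with probability $2/d$, and let $g$ be uniform in $\RM[n,q,d]$. We compare the inputs $g$ and $g+1_Y$. With probability $1-o(1)$ the density of $Y$ lies in $[1/d,3/d]$. Since $\mu\geq1-1/d$, the function $g+1_Y$ is then $\delta$-far from degree $d$.

The adversary acts in the same way on both inputs. It simulates Breaker in the matroid of $\rk_j$, with $t'=\lceil8q/(j+1)\rceil$ deletions per round. We say that the points deleted by Breaker are \emph{marked}, and the adversary erases only the marked points that lie in $Y$. If there are more than $t$ of these in some round, it \emph{gives up} and erases nothing further. A query to a point that was neither marked nor queried before is called \emph{fresh}, and the fresh queries are Maker's moves. Apply the second item of Lemma~\ref{lm: sparse} with degree $j$ and $k=2$, and then Lemma~\ref{lm: breaker} with $R=\frac12\binom{j+2}2$ and $\tau=t'/2$. This gives $N\geq j^2/12\geq Q$, so the fresh points are independent with respect to $\rk_j$.

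Consider the run on input $g$, and reveal whether a point lies in $Y$ only when it is marked. In each round the number of newly marked points in $Y$ is binomial with mean $O(q/d^{5/3})=o(t)$. It exceeds $t$ with probability at most $2^{-t}$, and $t\geq\lfloor\sqrt d\rfloor$, so the adversary gives up with probability $o(1)$.

Let $S$ be the set of points at which a value was returned, and let $S^\circ$ be $S$ without its coloops. Unless the adversary gave up, every point of $S\cap Y$ is fresh. By Lemma~\ref{lm: cyclic}, the number of fresh points in $S^\circ$ is at most $\rk_j(S^\circ)\leq3jQ/d$. Fresh points are never marked, so conditioned on the run each of them lies in $Y$ with probability $2/d$. Hence
\[
\Pr[S^\circ\cap Y\neq\emptyset]\leq\frac{6jQ}{d^2}+o(1)\leq\frac18+o(1).
\]
If $S^\circ\cap Y=\emptyset$, then $1_Y|_S$ is a sum of indicators of coloops, and so it lies in $\RM[n,q,d]|_S$.

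Finally, fix $Y$ and the coins of the tester. A possible transcript with values $y\in\Ff_q^S$ occurs on input $g$ exactly when $g|_S=y$, and on input $g+1_Y$ exactly when $g|_S=y-1_Y|_S$. If $1_Y|_S\in\RM[n,q,d]|_S$, these events are equally likely. It follows that the acceptance probabilities on the two inputs differ by at most $1/8+o(1)$. For a tester they must differ by at least $1/3-o(1)$, a contradiction.
\end{proof}

\section{Further Directions}\label{sec: further}
Our bounds do not match in two regimes. The first is that of small $\delta$, when $\delta^{-2}$ is much larger than $D(\kappa(t))$ and $t$ is below the range of the second item of Theorem~\ref{th: tight}. In the setting of Theorem~\ref{th: small delta}, for instance, the complexity for $n\geq2$ lies between $\Omega(d^{4/3})$ and the bound $O(d^2)$ that Theorem~\ref{th: upper} gives with $k=2$. We do not know whether Theorem~\ref{th: upper} is optimal for all $\delta$ over a fixed field once $t\geq q^{Cd}$.

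The second regime is that of small fields and small rates, where $\kappa(t)$ is not admissible. The cleanest case is $q=2$, $t=1$ and constant $\delta$. There the complexity is between $\Omega(4^d/\sqrt d)$ and $2^{O(d)}$, and the constant that our proof gives in the exponent is very large. Is the answer $4^{d+o(d)}$?

We have only counted queries. The decision rule for erasures amounts to solving a linear system, but we do not know how to implement the rule for corruptions in time polynomial in the number of queries. Lastly, Lemma~\ref{lm: breaker} applies to the matroid of any linear code. It would be interesting to know whether it also gives the right answer for the lifted codes studied in~\cite{KMZ}.

\end{document}
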